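\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\intr}[1]{\operatorname{int}(#1)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textsc{Rogers's conjecture on lattice points in star bodies
and sublattices avoiding collisions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1951, Rogers conjectured that van der Corput's theorem extends to
symmetric star bodies $S$, with the critical determinant $\Delta(S)$ taking
over the role of the volume: if a lattice $\Lambda$ satisfies
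$m\det(\Lambda)<\Delta(S)$, then the interior of $S$ contains at least $m$
pairs of non-zero points of $\Lambda$. We prove this for every $m$ and in
every dimension. We also show that there are at least $m+1$ pairs unless the
points are collinear, and that for large $m$ the bound is close to tight only
if almost all of the points are collinear. As a consequence, van der Corput's
inequality for convex bodies can be improved by the lattice packing density.
We also give an application to multiple lattice tilings.
\end{abstract}

\section{Introduction}

Let $d\in\N$ and let $o$ be the origin of $\R^d$. All lattices in this paper
have rank $d$. A non-empty set $S\subseteq\R^d$ is a \emph{star set} if
$tx\in S$ whenever $x\in S$ and $|t|\le1$. The main examples are the interiors
of $o$-symmetric star bodies, bounded or not, and in particular those of
$o$-symmetric convex bodies. A lattice $\Lambda$ is \emph{admissible} for $S$
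if $S\cap\Lambda=\{o\}$. The \emph{critical determinant} $\Delta(S)$ is the
infimum of the determinants of the admissible lattices, and it is $\infty$ if
there are none. The non-zero points of $S\cap\Lambda$ form \emph{pairs}
$\pm z$. For background we refer to \cite{Ca,GL}.

Let $C$ be an $o$-symmetric convex body whose interior contains exactly $N$
pairs of points of $\Lambda$. \emph{Van der Corput's inequality}
\cite[\S7.2]{GL} reads
\begin{equation}\label{vdc}
	2^{-d}\vol(C)\le (N+1)\det(\Lambda).
\end{equation}
The case $N=0$ is Minkowski's theorem, which can be written as
$2^{-d}\vol(C)\le\Delta(\intr{C})$. Rogers \cite{Ro} conjectured that the
left-hand side of \eqref{vdc} can be replaced by the critical determinant, and
that convexity is then no longer needed. In other words, if $m\in\N$ and
\[
	m\det(\Lambda)<\Delta(S),
\]
then $S$ should contain at least $m$ pairs of points of $\Lambda$. A section
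of Cassels's monograph is devoted to this conjecture \cite[\S VI.5]{Ca}.

Rogers proved the conjecture for prime $m$. The closest earlier work is that
of Schmidt \cite{Sc}, who confirmed it for all sufficiently large $m$ and for
a long initial range of $m$. To our knowledge, in general dimension the values
in between have remained open.\footnote{This account of \cite{Ro,Sc} is from
memory of the secondary literature. No result of these two papers is used
below.}

Averkov \cite{Av} determined the equality case of \eqref{vdc}. He studied the
family $\cT(K):=\{K+z : z\in\Z^d\}$ of lattice translates of a convex body $K$
through its \emph{collision vectors}, which are the non-zero lattice vectors
in $\intr{K-K}$. His proof rests on a dichotomy. If the collision vectors are
not collinear, the factor $N+1$ drops to $N$. If they are collinear, their
line is the axis of the extremal bodies, which are cylinders with an arbitrary
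shear. Our main result shows that the same dichotomy governs Rogers's problem.

\begin{theorem}\label{thm:main}
	Let $S\subseteq\R^d$ be a star set that contains exactly $N<\infty$ pairs
	of non-zero points of a lattice $\Lambda$. Then the following hold:
	\begin{enumerate}[(a)]
		\item $\Delta(S)\le (N+1)\det(\Lambda)$.
		\item $\Delta(S)\le N\det(\Lambda)$ if $S\cap\Lambda$ is not contained
		in a line.
	\end{enumerate}
	In particular, Rogers's conjecture is true for all $m$ and all $d$.
\end{theorem}

Both bounds are sharp. The box $Q_h:=(-1,1)^{d-1}\times(-h,h)$ satisfies
$\Delta(Q_h)\ge h$ by Minkowski's theorem. Hence, for $\Lambda=\Z^d$, equality
holds in (a) for $S=Q_{N+1}$. For $d,N\ge2$, equality holds in (b) for the
union of $Q_N$ and $(-\frac32,\frac32)\times(-\frac12,\frac12)^{d-1}$.

The admissible lattices that we construct are sublattices of $\Lambda$. We
call a finite set $Z\subseteq\Z^d\setminus\{o\}$ \emph{radial} if
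$Z\cup\{o\}=S\cap\Z^d$ for some star set $S$. Let $\ind(Z)$ be the least index
of a sublattice of $\Z^d$ disjoint from $Z$.

\begin{theorem}\label{thm:index}
	Let $Z$ be a radial set with $N$ pairs. Then $\ind(Z)=N+1$ if $Z$ is
	contained in a line, and $\ind(Z)\le N$ otherwise.
\end{theorem}

The dichotomy is stable. Let $A$ be the largest number of pairs of $Z$ on one
line through $o$. It is easy to see that $\ind(Z)\ge A+1$. The next theorem
shows that this lower bound is asymptotically exact as soon as $\ind(Z)/N$
stays away from $[0,\frac34]$.

\begin{theorem}\label{thm:stab}
	Let $\varepsilon>0$. There exists $N_0$, which depends on $\varepsilon$
	but not on $d$, such that the following hold for every radial set $Z$
	with $N\ge N_0$ pairs:
	\begin{enumerate}[(a)]
		\item $\ind(Z)\le\max\{A,\frac34N\}+\varepsilon N$.
		\item $\ind(Z)=N$ if and only if $A=N-1$.
	\end{enumerate}
\end{theorem}

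Thus, for $N\ge N_0$, the factor $N+1$ in Theorem~\ref{thm:main} can be
replaced by $\max\{A,\frac34N\}+\varepsilon N$. Assertion (b) fails for small
$N$, as the set $\{\pm e_1,\pm e_2,\pm(e_1+e_2)\}$ has $\ind(Z)=N=3$ and
$A=1$.

We turn to consequences for convex bodies. Let $\delta_L(C)\le1$ denote the
density of a densest lattice packing of $C$.

\begin{corollary}\label{cor:convex}
	Let $C\subseteq\R^d$ be an $o$-symmetric convex body with $2m-1$ points of
	$\Z^d$ in its interior. Then
	\[
		\vol(C)\le m\,2^d\,\delta_L(C).
	\]
	If these points are not collinear, then $m$ can be replaced by $m-1$.
\end{corollary}

If $\cT(K)$ has $2N$ collision vectors, then no point is interior to more than
$N+1$ of its members, and to more than $N$ in the non-collinear case
\cite[Thm.~6]{Av}. It turns out that $\cT(K)$ even splits into that many
packings. As in \cite{Av}, a multiple tiling $\cT(K)$ is called a
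\emph{replication} of a one-fold tiling if $\{K+z:z\in\Gamma\}$ is a one-fold
tiling for some sublattice $\Gamma$ of $\Z^d$.

\begin{corollary}\label{cor:tilings}
	Let $K\subseteq\R^d$ be a convex body such that $\cT(K)$ has $2N$
	collision vectors. Then the following hold:
	\begin{enumerate}[(a)]
		\item $\cT(K)$ is a union of at most $N+1$ translates of a single
		lattice packing. If the collision vectors are not collinear, $N$
		translates suffice.
		\item If $\cT(K)$ is an $m$-fold tiling with $m\ge N$, then it is a
		replication of a one-fold tiling.
	\end{enumerate}
\end{corollary}

For $N\le2$, assertion (b) is \cite[Cor.~3]{Av}. There, one case is settled by
exhibiting a sublattice of index two that avoids the collision vectors.

We describe the approach. Averaging over the sublattices of a given index is
a classical tool, familiar from the work of Rogers and Schmidt on the
Minkowski--Hlawka theorem \cite[Ch.~VI]{Ca}, and it settles the case of prime
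$m$. For a composite index it loses too much, because non-primitive vectors
lie in too many sublattices. We therefore treat every radial set as a
perturbation of a collinear configuration (such configurations also occur in \cite{Av}). The line with the
most points serves as the axis, and we use only the shears of
$\Z^{d-1}\times n\Z$ along this axis. For $n>A$, all of them avoid the points
on the axis, and the other points are hit no more often than before. The
saving of $A$ pairs allows us to average the index $n$ over up to $2A$
consecutive values. This evens out the influence of the divisors of $n$.
Theorems~\ref{thm:main} and~\ref{thm:index} need no information on the
distribution of primes.

We do not know the best constant that can stand in place of $\frac34$ in
Theorem~\ref{thm:stab}(a). It is at least $\sqrt3/\pi>0.55$. Indeed, the
non-zero points of $\Z^2$ in the open disc of radius $R$ about $o$ form a
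radial set with $N=(\frac\pi2+o(1))R^2$ and $A\le R$, and the critical
determinant of this disc is $\frac{\sqrt3}{2}R^2$.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tools} develops the
averaging arguments, and Section~\ref{sec:proofs} derives the results stated
above.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$, $\Z_n=\Z/n\Z$, and $e_1,\ldots,e_d$ for the unit
vectors. A vector of $\Z^d$ is \emph{primitive} if its coordinates have
greatest common divisor one. Every primitive vector belongs to a basis of
$\Z^d$.

A non-empty radial set $Z$ is a disjoint union of \emph{strings},
\begin{equation}\label{strings}
	Z=\bigcup_{i=1}^r\{\pm u_i,\pm2u_i,\ldots,\pm a_iu_i\},
	\qquad a_1\ge\cdots\ge a_r\ge1,
\end{equation}
where $u_1,\ldots,u_r$ are primitive and pairwise non-parallel. Conversely,
every set of this form is radial. We use the notation
\[
	N=a_1+\cdots+a_r,\qquad A=a_1,\qquad B=N-A,\qquad
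	r_k=|\{i: a_i\ge k\}|.
\]
Then $r_1=r$ and $N=r_1+r_2+r_3+\cdots$.

Let $f$ be a homomorphism from $\Z^d$ to a finite abelian group, and let
$\ord$ denote the order of a group element. The kernel of $f$ is disjoint from
the $i$-th string if and only if $\ord f(u_i)>a_i$. Applying this to the
quotient map of a sublattice, we obtain
\begin{equation}\label{lower}
	\ind(Z)\ge A+1.
\end{equation}

For $a,n\in\N$, let $c_n(a)$ be the number of elements of $\Z_n$ whose order
is at most $a$. With Euler's function $\varphi$, one has
\begin{equation}\label{cn}
	c_n(a)=\sum_{k\mid n,\ k\le a}\varphi(k).
\end{equation}
In particular, $c_p(a)=1$ if $p$ is a prime and $a<p$.

A family of convex bodies is an \emph{$m$-fold tiling} if every point lies in
at least $m$ members and in the interior of at most $m$ members. For
Corollary~\ref{cor:tilings} we need the following standard facts
\cite[Prop.~7 and Lem.~14]{Av}. If $\cT(K)$ is an $m$-fold tiling, then
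$\vol(K)=m$. If $\{K+z:z\in\Gamma\}$ is a packing with a lattice $\Gamma$,
then $\vol(K)\le\det(\Gamma)$, and in the case of equality the packing is a
one-fold tiling.

\section{Sheared sublattices and averaging over the index}\label{sec:tools}

For a primitive vector $u$ and $n\in\N$, let $H_n(u)$ be the set of
homomorphisms $f:\Z^d\to\Z_n$ with $f(u)=1$. Their kernels have index $n$. For
$u=e_d$, these kernels are the images of $\Z^{d-1}\times n\Z$ under the
integral shears along $e_d$.

\begin{lemma}\label{lem:order}
	Let $u,v\in\Z^d$ be primitive and let $a,n\in\N$. If $f$ is uniformly
	distributed in $H_n(u)$, then
	\[
		\Pr\bigl(\ord f(v)\le a\bigr)\le\frac{c_n(a)}{n}.
	\]
\end{lemma}

\begin{proof}
	After a change of basis, $u=e_d$. Then
	\[
		f(v)=v_d+\xi_1v_1+\cdots+\xi_{d-1}v_{d-1},
	\]
	where $\xi$ is uniformly distributed in $\Z_n^{d-1}$. Write
	$n=q_1\cdots q_s$, where the $q_j$ are powers of distinct primes $p_j$,
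	and let $\eta_j\in\Z_{q_j}$ be the residue of $f(v)$. By the Chinese
	remainder theorem, the residues of $\xi$ modulo $q_1,\ldots,q_s$ are
	independent and uniformly distributed. Hence $\eta_1,\ldots,\eta_s$ are
	independent. Moreover, $\ord f(v)=\prod_j\ord\eta_j$.

	There are two types of indices $j$. If one of $v_1,\ldots,v_{d-1}$ is not
	divisible by $p_j$, then $\eta_j$ is uniformly distributed in $\Z_{q_j}$.
	Otherwise $p_j\nmid v_d$, since $v$ is primitive. Then
	$\eta_j\equiv v_d\not\equiv0\pmod{p_j}$, so that $\eta_j$ always has the
	largest possible order $q_j$.

	Replace each $\eta_j$ of the second type by an independent uniformly
	distributed element of $\Z_{q_j}$. This yields a uniformly distributed
	element $\zeta\in\Z_n$ with $\ord\zeta\le\ord f(v)$. Therefore
	\[
		\Pr\bigl(\ord f(v)\le a\bigr)\le\Pr(\ord\zeta\le a)=\frac{c_n(a)}{n}.
		\qedhere
	\]
\end{proof}

Note that the longest string does not contribute to the sum in the following
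criterion.

\begin{proposition}\label{prop:crit}
	Let $Z$ be given by \eqref{strings} and let $n\in\N$ satisfy
	\[
		n>a_1\qquad\text{and}\qquad\sum_{i=2}^r c_n(a_i)<n.
	\]
	Then $\ind(Z)\le n$.
\end{proposition}

\begin{proof}
	Choose $f\in H_n(u_1)$ uniformly at random. We always have
	$\ord f(u_1)=n>a_1$. By Lemma~\ref{lem:order}, the probability that
	$\ord f(u_i)\le a_i$ for some $i\ge2$ is at most
	$\frac1n\sum_{i=2}^r c_n(a_i)<1$. Hence the kernel of some $f\in H_n(u_1)$
	is disjoint from all strings.
\end{proof}

For a single $n$, the value $c_n(a)$ can be quadratic in $a$. On average over
$n$ it is much smaller.

\begin{lemma}\label{lem:window}
	Let $a,L\in\N$ and let $I$ be a set of $L$ consecutive positive integers.
	Then
	\[
		\sum_{n\in I}c_n(a)\le aL+\frac{(a-1)(3a-2L)}{8}.
	\]
\end{lemma}

\begin{proof}
	At most $\lceil L/k\rceil\le(L+k-1)/k$ elements of $I$ are divisible by
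	$k$. Thus, \eqref{cn} gives
	\[
		\sum_{n\in I}c_n(a)\le aL+\sum_{k=2}^a g_k,
		\qquad\text{where}\quad g_k:=\frac{\varphi(k)}{k}(L+k-1)-L.
	\]
	Put $h_k:=\frac14\bigl(3(k-1)-L\bigr)$. Since
	$\sum_{k=2}^a h_k=\frac18(a-1)(3a-2L)$, it suffices to show that
	$\sum_{k=2}^a(g_k-h_k)\le0$.

	If $k$ is even, then $\varphi(k)\le k/2$. Hence $g_k\le\frac12(k-1-L)$ and
	\begin{equation}\label{even}
		g_k-h_k\le-\tfrac14(L+k-1).
	\end{equation}
	If $k\ge3$ is odd, then $\varphi(k)\le k-1$. Hence
	$g_k\le k-1-(L+k-1)/k\le k-2$ and
	\begin{equation}\label{odd}
		g_k-h_k\le\tfrac14(L+k-5).
	\end{equation}
	Group each odd $k\in\{3,\ldots,a\}$ with $k-1$. By \eqref{even} and
	\eqref{odd}, such a group contributes at most
	$\frac14(L+k-5)-\frac14(L+k-2)<0$. If $a$ is even, the term $k=a$ is left
	over, and it is negative by \eqref{even}.
\end{proof}

The last lemma is needed only for Theorem~\ref{thm:stab}. The use of a small
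prime next to a large one is in the spirit of Schmidt's improvements of the
Minkowski--Hlawka theorem; see \cite[\S VI.4]{Ca}.

\begin{lemma}\label{lem:primes}
	Let $Z$ be given by \eqref{strings} and let $p,q$ be primes with $p>A$.
	Then the following hold:
	\begin{enumerate}[(a)]
		\item If $r\le p$, then $\ind(Z)\le p$.
		\item If $r+q\,r_q<(q+1)p$, then $\ind(Z)\le pq$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a): We have $\sum_{i=2}^r c_p(a_i)=r-1<p$, so
	Proposition~\ref{prop:crit} applies.

	(b): Put $w_i:=1$ if $a_i<q$, and $w_i:=q+1$ otherwise. Then
	$w_1+\cdots+w_r=r+q\,r_q$. A uniformly random homomorphism $\Z^d\to\Z_p$
	vanishes at a given primitive vector with probability $1/p$. Hence there
	is a homomorphism $f:\Z^d\to\Z_p$ such that $J:=\{i:f(u_i)=0\}$ satisfies
	\[
		\sum_{i\in J}w_i\le\frac{r+q\,r_q}{p}<q+1.
	\]
	It follows that $|J|\le q$ and that $a_i<q$ for all $i\in J$. By (a),
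	applied with the prime $q$, some sublattice $\Gamma$ of index at most $q$
	avoids the strings with $i\in J$. (If $J=\emptyset$, take $\Gamma=\Z^d$.)
	For $i\notin J$ we have $\ord f(u_i)=p>a_i$, so $\ker f$ avoids the
	remaining strings. Thus $\Gamma\cap\ker f$ is disjoint from $Z$, and its
	index is at most $pq$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and related results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
	The case $Z=\emptyset$ is trivial, so let $Z$ be given by \eqref{strings}.
	If $Z$ is contained in a line, then $r=1$ and $A=N$.
	Proposition~\ref{prop:crit} with $n=N+1$ and \eqref{lower} give
	$\ind(Z)=N+1$.

	Now let $r\ge2$, so that $B\ge1$. We put
	\[
		L:=\min\{2A,B\}\qquad\text{and}\qquad I:=\{N-L+1,\ldots,N\}.
	\]
	Since $L\le B$, every $n\in I$ satisfies $A<n\le N$. In view of
	Proposition~\ref{prop:crit}, it suffices to show that
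	\[
		D:=\sum_{n\in I}\Bigl(n-\sum_{i=2}^r c_n(a_i)\Bigr)
	\]
	is positive. We have
	\begin{align*}
		\sum_{n\in I}n&=L\Bigl(A+B-\frac{L-1}{2}\Bigr),\\
		\sum_{n\in I}\sum_{i=2}^r c_n(a_i)
		&\le BL+\sum_{i=2}^r\frac{(a_i-1)(3a_i-2L)}{8}
		&&\text{(by Lemma~\ref{lem:window})}\\
		&\le BL+\frac{3A-2L}{8}\sum_{i=2}^r(a_i-1)
		&&\text{(since $1\le a_i\le A$).}
	\end{align*}
	Consequently,
	\begin{equation}\label{D}
		D\ge L\Bigl(A-\frac{L-1}{2}\Bigr)
		-\frac{3A-2L}{8}\sum_{i=2}^r(a_i-1).
	\end{equation}

	If $3A\le2L$, the subtracted term in \eqref{D} is not positive. As
	$L\le2A$, we get $D\ge L/2>0$.

	If $3A>2L$, then $L\ne2A$, and so $L=B\ge\sum_{i=2}^r(a_i-1)$. In this
	case \eqref{D} yields
	\[
		D\ge L\Bigl(A-\frac{L-1}{2}-\frac{3A-2L}{8}\Bigr)
		=L\cdot\frac{5A-2L+4}{8}>0.\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	A linear change of coordinates multiplies $\Delta(S)$ and $\det(\Lambda)$
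	by the same factor, so we may assume $\Lambda=\Z^d$. The set
	$Z:=(S\cap\Z^d)\setminus\{o\}$ is radial and has $N$ pairs. A sublattice
	disjoint from $Z$ is admissible for $S$, and its determinant equals its
	index. Hence $\Delta(S)\le\ind(Z)$, and both assertions follow from
	Theorem~\ref{thm:index}.

	For Rogers's conjecture, suppose that $S$ contains only $N\le m-1$ pairs.
	Then (a) gives $\Delta(S)\le m\det(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
	We may assume $\varepsilon\le\frac15$. By the prime number theorem, there
	is $N_0\ge3/\varepsilon$ such that, for all $N\ge N_0$ and all real
	$x\in[N/4,N+1]$, the least prime $P(x)$ greater than $x$ satisfies
	$P(x)\le x+\varepsilon N/3$. Let $Z$ be given by \eqref{strings}, with
	$N\ge N_0$.

	(a): Suppose first that $r\le\frac34N+1$. Lemma~\ref{lem:primes}(a),
	applied with $p=P(\max\{A,\frac34N+1\})$, gives
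	\[
		\ind(Z)\le\max\{A,\tfrac34N\}+1+\tfrac13\varepsilon N
		\le\max\{A,\tfrac34N\}+\varepsilon N.
	\]
	Suppose now that $r>\frac34N+1$, and put $E:=N-r$. Then
	\[
		A\le E+1<\tfrac14N\qquad\text{and}\qquad r_2+r_3\le E.
	\]
	If $3r_3\le E$, take $q=3$ and $p=P(N/4)$. We have $p>A$ and
	$r+3r_3\le N<4p$, so Lemma~\ref{lem:primes}(b) gives
	$\ind(Z)\le3p\le\frac34N+\varepsilon N$.

	If $3r_3>E$, then $r_2<\frac23E$. Take $q=2$ and $p=P(3N/8)$. We have
	$p>A$ and
	\[
		r+2r_2<N+\tfrac13E<\tfrac{13}{12}N<\tfrac98N<3p.
	\]
	Lemma~\ref{lem:primes}(b) gives $\ind(Z)\le2p\le\frac34N+\varepsilon N$.

	(b): If $A=N-1$, then $\ind(Z)=N$ by \eqref{lower} and
	Theorem~\ref{thm:index}. Conversely, let $\ind(Z)=N$. Then $B\ge1$ by
	\eqref{lower}. Since $\frac34+\varepsilon<1$, assertion (a) implies
	$A\ge\frac45N$, that is, $A\ge4B$.

	Assume that $B\ge2$. The set $I:=\{A+1,\ldots,N-1\}$ has $L:=B-1$
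	elements, and $B\le2L$. By Lemma~\ref{lem:window},
	\[
		\sum_{n\in I}\sum_{i=2}^r c_n(a_i)
		\le BL+\frac38\sum_{i=2}^r a_i^2
		\le BL+\frac38B^2
		\le\frac74BL<AL<\sum_{n\in I}n.
	\]
	Thus Proposition~\ref{prop:crit} applies to some $n\in I$ and gives
	$\ind(Z)\le N-1$, a contradiction. Hence $B=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
	The translates of $\frac12C$ by a lattice form a packing if and only if
	this lattice is admissible for $\intr{C}$. Therefore
	$\vol(C)=2^d\,\delta_L(C)\,\Delta(\intr{C})$. It remains to apply
	Theorem~\ref{thm:main} with $S=\intr{C}$, $\Lambda=\Z^d$ and $N=m-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tilings}]
	The set $Z$ of collision vectors is radial, because
	$\intr{K-K}=\intr{K}-\intr{K}$ is a bounded star set. Let $\Gamma$ be a
	sublattice of index $n:=\ind(Z)$ that is disjoint from $Z$. Then
	$\{K+z:z\in\Gamma\}$ is a packing.

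	(a): The family $\cT(K)$ is the union of $n$ translates of this packing,
	one for each coset of $\Gamma$. Theorem~\ref{thm:index} provides the
	bounds on $n$.

	(b): We first show that $n\le m$. If $Z$ is not contained in a line, then
	$n\le N\le m$. Otherwise $n=N+1$ and $Z=\{\pm u,\ldots,\pm Nu\}$ for some
	primitive $u$. Choose $x$ such that $x$ and $x+Nu$ lie in $\intr{K}$. By
	convexity, $x+Nu$ is interior to $K+ju$ for all $j\in\{0,\ldots,N\}$.
	Hence $m\ge N+1=n$ in this case, too.

	On the other hand, $m=\vol(K)\le\det(\Gamma)=n$. Thus
	$\vol(K)=\det(\Gamma)$, and the packing $\{K+z:z\in\Gamma\}$ is a one-fold
	tiling.
\end{proof}

\begin{thebibliography}{GL87}

\bibitem[Av18]{Av}
G.~Averkov, \emph{Equality case in van der Corput's inequality and collisions
in multiple lattice tilings}, arXiv preprint, March 2018.

\bibitem[Ca59]{Ca}
J.~W.~S.~Cassels, \emph{An Introduction to the Geometry of Numbers},
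Springer, Berlin, 1959.

\bibitem[GL87]{GL}
P.~M.~Gruber and C.~G.~Lekkerkerker, \emph{Geometry of Numbers}, second
edition, North-Holland, Amsterdam, 1987.

\bibitem[Ro51]{Ro}
C.~A.~Rogers, \emph{The number of lattice points in a star body},
J.~London Math.\ Soc.\ \textbf{26} (1951), 307--310.

\bibitem[Sc55]{Sc}
W.~Schmidt, \emph{\"Uber h\"ohere kritische Determinanten von
Sternk\"orpern}, Monatsh.\ Math.\ \textbf{59} (1955), 274--304.

\end{thebibliography}

\end{document}
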